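# A short proof that randomized greedy MIS has logarithmic query depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitrović and Sheu recently proved that the recursive randomized greedy algorithm for maximal independent set has query depth $O(\log n)$ with high probability on every $n$-vertex graph. We give a short proof from first principles. We reveal the random order from left to right and give each partially built query path a weight that grows exponentially with its length. One double count shows that the total weight does not increase in expectation. The proof also gives a stronger result: in a graph with $m$ edges and maximum degree $\Delta$, the expected number of query paths with $k\ge2$ vertices is at most $4m\sqrt{\Delta}\,2^{-k/7}$.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n\ge 2$ vertices, $m$ edges and maximum degree $\Delta$. Logarithms are to base 2.

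The randomized greedy algorithm processes the vertices in a uniformly random order. It *accepts* a vertex if no neighbor has been accepted so far, and *rejects* it otherwise. The accepted vertices form a maximal independent set (MIS).

The recursive version decides whether a given vertex $v$ is accepted. It calls itself on the neighbors of $v$ that precede $v$, earliest first. It answers NO as soon as one of these calls answers YES, and answers YES if none does. There is no memoization.

We say that $v$ *queries* $u$ if the call on $v$ directly makes a call on $u$. A *query path* is a path $(v_1,\dots,v_k)$ in which $v_{i+1}$ queries $v_i$ for all $i<k$. The *query depth* $\sigma(G)$ is the largest number of vertices on a query path. It equals the maximum recursion depth over all starting vertices.

### Previous results

The recursive algorithm is due to Nguyen and Onak [NO08]. Yoshida, Yamamoto and Ito [YYI09] proved that the expected total number of query paths is at most $n+m$. Dalirrooyfard, Makarychev and Mitrović [DMM26] gave a simpler supermartingale proof of that bound, building on their earlier work [DMM24].

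Blelloch, Fineman and Shun [BFS12] proved that the parallel version of the algorithm takes $O(\log^2 n)$ rounds with high probability. Their analysis also gives query depth $O(\log^2 n)$; see [BDE+21, Section 5]. Fischer and Noever [FN19] improved the number of parallel rounds to the optimal $O(\log n)$. Behnezhad [Beh21] obtained query depth $O(\log n)$ for line graphs.

For general graphs, Mitrović and Sheu [MS26, Theorem 3.1] proved that

$$\Pr[\sigma(G)>C\log n]\le n^{-5}$$

for an unspecified absolute constant $C$, and that the order $\log n$ is optimal. To my knowledge, theirs is the only previous proof. It extends the method of [FN19]. It fixes the positions of a putative path, assigns them blocks of earlier positions inside geometric intervals, and exposes the order out of sequence using a one-hop and a two-hop lemma. It then takes a union bound over positions and over patterns of triangles along the path. It uses [YYI09] to limit these triangles, and it uses the degree-reduction and increasing-path bounds of [BFS12].

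### What is new

We give a much shorter proof, of a stronger statement.

**Theorem 1.** *Let $Q_k$ be the number of query paths with $k$ vertices. For every $k\ge2$,*

$$\mathbb E[Q_k]\le 4m\sqrt{\Delta}\;2^{-k/7}.$$

*In particular, $\Pr[\sigma(G)>60\log n]\le n^{-5}$.*

The second assertion is the theorem of [MS26], with an explicit constant. The first appears to be new. It implies that the expected recursion depth from a random vertex is $O(\log(2\Delta))$ for $\Delta\ge1$, independently of $n$ (Section 3).

The whole proof is in Section 2. It rests on one lemma about a single step of the greedy algorithm and uses no earlier result about the algorithm. Its tools are the AM–GM inequality and Markov's inequality.

Two ideas come from earlier work. Our *pending paths* are the *dangerous paths* of [DMM24, DMM26], where they are counted by a supermartingale with equal weights. The observation that vertices at distance two can eliminate the possible continuations of a path underlies the two-hop estimates of [FN19, MS26]. The new ingredient is the weight (2) below, which reduces that observation to a double count and also handles triangles.

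## 2. The proof

### 2.1 Alive vertices

*Time $t$* is the moment when $t$ vertices have been processed. Given the history up to time $t<n$, the next vertex is uniform among the unprocessed ones.

An unprocessed vertex is *alive* if it has no accepted neighbor, and *dead* otherwise. Processed vertices are neither. The call on $v$ reaches a neighbor $u$ exactly when $u$ precedes $v$ and no accepted neighbor of $v$ precedes $u$. Thus:

> A vertex $v$ queries its neighbor $u$ if and only if $v$ is alive just before $u$ is processed.

At any given time, define for each unprocessed vertex $x$

$$K(x)=\begin{cases}\{x\}\cup\{\text{alive neighbors of }x\}&\text{if $x$ is alive},\\ \varnothing&\text{if $x$ is dead}.\end{cases}$$

This is the set of vertices that stop being alive if $x$ is processed next. It is symmetric: $y\in K(x)$ if and only if $x\in K(y)$.

Primes denote values after the next step. If $x$ is processed next, then for every other unprocessed vertex $y$,

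$$K'(y)=\begin{cases}\varnothing&\text{if }y\in K(x),\\ K(y)\setminus K(x)&\text{otherwise}.\end{cases}\tag{1}$$

### 2.2 Pending paths and their weights

A path $P=(v_1,\dots,v_\ell)$ of $G$ with $\ell\ge2$ is *pending* at time $t$ if:

- for each $i\le\ell-2$, the vertex $v_i$ has been processed, and $v_{i+1}$ was alive just before that happened;
- $v_{\ell-1}$ is unprocessed and $v_\ell$ is alive.

This depends only on the history up to time $t$. At time $0$ the pending paths are the $2m$ oriented edges. Every query path $(v_1,\dots,v_\ell)$ with $\ell\ge 2$ is pending just before $v_{\ell-1}$ is processed.

If $P$ is pending at time $t$, a *successor* of $P$ is a path pending at time $t+1$ that is either $P$ itself or $P$ followed by one more vertex.

Every path pending at time $t+1$ is a successor of a path pending at time $t$. Indeed, if the newly processed vertex is not on the path, then the path was already pending. Otherwise that vertex is third from last on the path, and deleting the last vertex gives a path that was pending at time $t$.

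Let $P=(\dots,u,v)$ be pending. Let $r(P)$ be the number of its vertices that have already been processed and rejected. Define its *size* and *weight* at the current time by

$$s(P)=\tfrac12|K(u)|+|K(v)\setminus K(u)|,\qquad W(P)=\sqrt{(3/2)^{r(P)}\,s(P)}.\tag{2}$$

We have $s(P)\ge1$: if $u$ is alive then $u,v\in K(u)$, and otherwise $v\in K(v)\setminus K(u)$. Adjacent vertices are never both accepted, so a pending path with $\ell$ vertices has $r(P)\ge\lfloor(\ell-2)/2\rfloor\ge(\ell-3)/2$. Hence

$$W(P)\ge(3/2)^{(\ell-3)/4}.\tag{3}$$

### 2.3 One step does not increase the expected weight

**Lemma 2.** *Condition on the history up to time $t$, and let $P$ be pending at time $t$. The expected total weight of the successors of $P$ at time $t+1$ is at most the weight of $P$ at time $t$.*

**Proof.** Write $P=(\dots,u,v)$ and $s=s(P)$. Let $U$ be the set of unprocessed vertices, and put

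$$A=K(u),\qquad B=K(v)\setminus A,\qquad C=A\setminus K(v),\qquad R=U\setminus(A\cup B\cup\{u\}).$$

Thus $s=|A|/2+|B|$. Note that $u\notin C$: if $u$ is alive then $u\in K(v)$, and otherwise $A=\varnothing$. So the four sets $K(v)\setminus\{u\}$, $R$, $C$ and $\{u\}$ partition $U$.

For $x\in U$, let $\rho(x)$ be the total weight of the successors of $P$ if $x$ is processed next, divided by $W(P)$. We must show that $\sum_{x\in U}\rho(x)\le|U|$. We treat the four sets in turn, using (1) and the inequality $\sqrt{1+z}\le1+z/2$ for $z\ge-1$. If $x\ne u$, the only possible successor is $P$ itself, with the same value of $r$.

**Case 1: $x\in K(v)\setminus\{u\}$.** Then $v$ stops being alive, so $\rho(x)=0$.

**Case 2: $x\in R$.** The sets $A$ and $B$ become $A\setminus K(x)$ and $B\setminus K(x)$. So $s'\le s-|K(x)\cap B|$, and

$$\sum_{x\in R}\rho(x)\le|R|-\frac1{2s}\sum_{x\in R}|K(x)\cap B|.\tag{4}$$

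**Case 3: $x\in C$.** Then $u$ becomes dead and $v$ stays alive. So

$$s'\le|K(v)|=|B|+|A\setminus C|\le s+|A\setminus C|.$$

Since $|C|\le|A|\le2s$, this gives

$$\sum_{x\in C}\rho(x)\le|C|\left(1+\frac{|A\setminus C|}{2s}\right)\le|C|+|A\setminus C|=|A|.\tag{5}$$

**Case 4: $x=u$.** Every successor has the form $(\dots,u,v,w)$, where $w$ is a neighbor of $v$ that is still alive after the step. In particular $w\in B$. Fix such a successor, let $s'$ be its size, and put $d_w=|K(w)\cap R|$. We claim that its weight divided by $W(P)$ is at most $1+d_w/(2s)$.

- Suppose $u$ is alive. Then $u$ is accepted, $r$ is unchanged, and $v$ becomes dead. So $s'=|K(w)\setminus A|\le|B|+d_w\le s+d_w$, and the claim follows.

- Suppose $u$ is dead. Then $u$ is rejected, $r$ increases by one, and no set $K(y)$ changes. Here $K(v)=B$ and $s=|B|$, so $s'=s/2+d_w$. By AM–GM, the ratio of weights is

$$\sqrt{\frac32\left(\frac12+\frac{d_w}s\right)}\le\frac12\left(\frac32+\frac12+\frac{d_w}s\right)=1+\frac{d_w}{2s}.$$

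Summing over $w$,

$$\rho(u)\le|B|+\frac1{2s}\sum_{w\in B}|K(w)\cap R|.\tag{6}$$

By the symmetry of $K$, the sums on the right of (4) and (6) are equal. Adding (4), (5) and (6) therefore gives

$$\sum_{x\in U}\rho(x)\le|R|+|A|+|B|\le|U|,$$

because $R$, $A$ and $B$ are disjoint subsets of $U$. ∎

### 2.4 Proof of Theorem 1

Fix $k\ge2$ and put $\theta=(3/2)^{(k-3)/4}$. By (3), a pending path with $k$ vertices has weight at least $\theta$. Define:

- $X_t$, the total weight at time $t$ of the pending paths with fewer than $k$ vertices;
- $Y_t$, the number of paths with $k$ vertices that have been pending at some time up to $t$.

Every path that contributes to $X_{t+1}$ or to $Y_{t+1}-Y_t$ is a successor of a path that contributes to $X_t$. So Lemma 2 gives

$$\mathbb E\big[X_{t+1}+\theta(Y_{t+1}-Y_t)\big]\le\mathbb E[X_t].$$

That is, $\mathbb E[X_t+\theta Y_t]$ is nonincreasing in $t$.

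At time $0$ there are $2m$ pending paths. Each has $r=0$ and $s\le(\Delta+1)/2+(\Delta-1)\le2\Delta$. Also $Q_k\le Y_n$, since every query path with $k$ vertices is pending at some time. Therefore

$$\theta\,\mathbb E[Q_k]\le\mathbb E[X_n+\theta Y_n]\le X_0+\theta Y_0\le2m\sqrt{2\Delta}.$$

Since $2\sqrt2\,(3/2)^{3/4}=216^{1/4}<4$ and $(3/2)^7>2^4$, we obtain

$$\mathbb E[Q_k]\le4m\sqrt\Delta\,(2/3)^{k/4}\le4m\sqrt\Delta\;2^{-k/7}.$$

Now take $k=\lfloor60\log n\rfloor+1$. A subpath of a query path is a query path, so $\sigma(G)>60\log n$ implies $Q_k\ge1$. We have $4m\sqrt\Delta\le2n^{5/2}\le n^{7/2}$, so Markov's inequality gives

$$\Pr[\sigma(G)>60\log n]\le\mathbb E[Q_k]\le n^{7/2-60/7}\le n^{-5}.\qquad∎$$

## 3. Consequences and tightness

Nothing in this section is needed for Theorem 1.

### Depth from a random vertex

Let $D(v)$ be the recursion depth of the call on $v$, that is, the largest number of vertices on a query path ending at $v$.

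**Corollary 3.** *Suppose $\Delta\ge1$, and let $v$ be a uniformly random vertex, independent of the order. For every $k\ge2$,*

$$\Pr[D(v)\ge k]\le2\Delta^{3/2}\,2^{-k/7}.$$

*In particular, $\mathbb E[D(v)]=O(\log(2\Delta))$.*

**Proof.** Every vertex of depth at least $k$ is the last vertex of a query path with exactly $k$ vertices. So the probability is at most $\mathbb E[Q_k]/n$, and we apply Theorem 1 with $m\le n\Delta/2$. For the expectation, sum $\min\{1,\,2\Delta^{3/2}2^{-k/7}\}$ over $k\ge1$. ∎

### Parallel rounds

In each round of the parallel greedy algorithm, every remaining vertex that precedes all its remaining neighbors joins the independent set. These vertices and their neighbors are then removed. For every fixed order, the output equals that of the sequential algorithm [BFS12].

**Corollary 4.** *The parallel algorithm finishes within $60\log n$ rounds with probability at least $1-n^{-5}$. For $\Delta\ge1$ and $0<\varepsilon<1$, the expected fraction of vertices remaining after $O(\log(2\Delta/\varepsilon))$ rounds is at most $\varepsilon$.*

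The first assertion recovers the $O(\log n)$ bound of Fischer and Noever [FN19].

**Proof.** By Theorem 1 and Corollary 3, it suffices to show that each vertex $v$ is removed by the end of round $D(v)$. We use induction along the order. Every vertex queried by $v$ has depth at most $D(v)-1$, and so is removed by the end of round $D(v)-1$.

If $v$ is rejected, it queries an accepted neighbor. That neighbor is removed by joining the independent set, which also removes $v$ if it is still present. If $v$ is accepted, it queries all its earlier neighbors. They are all gone before round $D(v)$, so $v$ joins in that round at the latest. ∎

### Tightness

For completeness, we recall why the order $\log n$ cannot be improved, using the layered graph of [MS26, Appendix A]. Take disjoint sets $S_0,\dots,S_{k-1}$ with $|S_i|=4^i$, and join consecutive sets completely.

Let $\mathcal E_i$ be the event that the earliest vertex of $S_0\cup\dots\cup S_i$ lies in $S_i$. It has probability at least $3/4$. It is independent of the relative order on $S_0\cup\dots\cup S_{i-1}$, which determines $\mathcal E_0,\dots,\mathcal E_{i-1}$. So all $k$ events hold with probability at least $(3/4)^k$. When they do, the earliest vertex of $S_i$ queries the earliest vertex of $S_{i+1}$ for every $i<k-1$, and the query depth is at least $k$.

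The disjoint union of $4^k$ copies of this bipartite graph has $n<16^k$ vertices, and the relative orders on the copies are independent. Its query depth is therefore at least $k>\frac14\log n$ with probability at least $1-e^{-3^k}$.
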